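\documentclass[10pt, reqno]{article}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Asymptotic data for linearized cosmological perturbations:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scalar perturbations of a flat FLRW model with a linear equation of state
satisfy a wave equation with a singular damping term. Allen and Rendall
expanded its solutions at the big bang and at late times and showed that
either expansion parametrizes the solutions. This paper gives short and
self-contained proofs of their theorems. The whole expansion at the
singularity, logarithms included, is read off from a single ordinary
differential equation of Euler type. Solutions with prescribed asymptotic
data are then obtained from Cramer's rule, without any further estimate.
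The expansion at the singularity for an asymptotically linear equation of
state is also recovered, and its two free coefficients are shown to be
arbitrary.
\end{abstract}

\section{Introduction}

The usual account of structure formation in cosmology starts from a
homogeneous and isotropic (FLRW) solution of the Einstein-Euler equations
and linearizes about it. Once a gauge has been fixed, the scalar part of
the perturbation is encoded in one function $\Phi$, a relativistic version
of the gravitational potential \cite{mukhanov}. Suppose that the
background is spatially flat and that pressure and energy density are
related by $p=w\epsilon$ with $0\le w\le 1$. Then
\begin{equation}\label{basic}
\Phi''+\frac{2\nu+1}{\eta}\Phi'=w\Delta\Phi,
\qquad \nu=\frac{5+3w}{2(1+3w)}\in[1,\tfrac52].
\end{equation}
Primes denote derivatives with respect to the conformal time
$\eta\in(0,\infty)$, and $\Delta$ is the Laplacian of a flat torus $T^3$.
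The big bang is at $\eta=0$.

Allen and Rendall \cite{ar} proved that every smooth solution of
\eqref{basic} has a complete asymptotic expansion as $\eta\to0$. Two of
the coefficients are arbitrary and determine the solution. They also found
a parametrization as $\eta\to\infty$, in terms of a solution of the free
wave equation. At each end their proof has two separate analytic parts,
one deriving the asymptotics of a given solution and one constructing a
solution with given asymptotics. At the singularity the second part uses
the Fuchsian existence theorem for analytic data \cite{kr}, followed by an
approximation argument for symmetric hyperbolic systems \cite{rendall00}.

The proofs given here rest on two remarks. First, if \eqref{basic} is
written as $L\Phi=w\Delta\Phi$, then $L^N\Phi=(w\Delta)^N\Phi$ for every
$N$. The left hand side is an ordinary differential operator with explicit
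kernel, and the right hand side grows at a rate independent of $N$. This
gives the expansion to any order in one step. Second, the map from Cauchy
data to asymptotic data is a $2\times2$ matrix of commuting operators. Its
determinant is a Wronskian and turns out to be a non-zero constant. The
inverse is therefore made of the same four operators, so that the second
analytic part is not needed at all.

Notation is fixed in Sect.~\ref{prelim}. The limit $\eta\to0$ is treated
in Sect.~\ref{sing}, first for \eqref{basic} (Theorems \ref{expansion} and
\ref{data}) and then for more general equations of state (Theorem
\ref{general}). The limit $\eta\to\infty$ is treated in Sect.~\ref{late}
(Theorem \ref{future}). These are the four theorems of \cite{ar}, numbered
as they are there. Comparisons with other methods follow the proofs. The
discussion of nonlinear equations of state at late times in Sect.~5 of
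\cite{ar} is not revisited.

\section{Preliminaries}\label{prelim}

For an equation of state $p=f(\epsilon)$ the background metric is
$a(\eta)^2(-d\eta^2+dx^2)$, where ${\cal H}=a'/a>0$ and $\epsilon$ satisfy
\begin{equation}\label{background}
{\cal H}^2=\frac{8\pi G}{3}a^2\epsilon,\qquad
\epsilon'=-3{\cal H}(\epsilon+f).
\end{equation}
With $f'=df/d\epsilon$, the equation for the potential is
\cite{mukhanov,ar}
\begin{equation}\label{full}
\Phi''+3(1+f'){\cal H}\Phi'+3(f'-f/\epsilon){\cal H}^2\Phi=f'\Delta\Phi,
\end{equation}
and \eqref{basic} is the case $f=w\epsilon$. Equations \eqref{background}
and \eqref{full} are used only for Theorem \ref{general}.

By a solution we mean a smooth real solution on $(0,\infty)\times T^3$.
Results are applied to complex solutions by taking real and imaginary
parts. Any smooth Cauchy data $(\Phi(1),\Phi'(1))$ belong to exactly one
solution. For $f'>0$ this is the basic existence theorem for linear wave
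equations, and for dust ($f=0$) there are no spatial derivatives in the
equation.

The statement $u=O(\eta^s)$ will mean that $u$ and each of its spatial
derivatives is bounded by a constant times $\eta^s$, uniformly on $T^3$.
The range of time is $\eta\le1$, except in Sect.~\ref{late}, where it is
$\eta\ge1$. By Sobolev embedding it is equivalent to require these bounds
in $L^2(T^3)$. Spatial derivatives of solutions are solutions, so an $L^2$
growth rate valid for all solutions gives a bound of this kind.

Put $D=\eta\partial_\eta$, and write $u=O_2(\eta^s)$ if $u$, $Du$ and
$D^2u$ are all $O(\eta^s)$. The notation
\begin{equation}\label{series}
\Phi\sim\sum_k(\Phi_{k,0}+\Phi_{k,1}\log\eta)\,\eta^k,\qquad
\Phi_{k,l}\in C^\infty(T^3),
\end{equation}
means that for each real $s$ there are finitely many terms with $k\le s$,
and that their sum differs from $\Phi$ by $O_2(\eta^s)$. Coefficients of
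absent terms are zero. A finite sum of such terms can be $O(\eta^s)$ only
if all terms with $k<s$ vanish. Hence the coefficients are unique. For the
same reason, $\Phi$ has an expansion \eqref{series} as soon as it equals
some finite sum plus $O_2(\eta^s)$ for arbitrarily large $s$.

\section{Asymptotics near the singularity}\label{sing}

This section concerns the limit $\eta\to0$, starting with a linear
equation of state. We need one elementary fact about equations of Euler
type.

\begin{lemma}\label{euler}
Let $P(z)=(z-k_1)\cdots(z-k_n)$ with $n\ge2$ and all $k_j$ real, and let
$s$ be a real number which is not a root of $P$. If $u$ is smooth and
$P(D)u=O(\eta^s)$, then
\[
u=\sum_{k,l}u_{k,l}\,\eta^k(\log\eta)^l+O_2(\eta^s),
\qquad u_{k,l}\in C^\infty(T^3),
\]
where $k$ runs over the roots of $P$ and $l\ge0$ is less than the
multiplicity of $k$.
\end{lemma}

\begin{proof}
Set $v_0=P(D)u$ and
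\[
v_j(\eta)=\eta^{k_j}\int_{c_j}^\eta\zeta^{-k_j-1}v_{j-1}(\zeta)\,d\zeta,
\]
with $c_j=0$ if $k_j<s$ and $c_j=1$ if $k_j>s$. Then $v_j=O(\eta^s)$ and
$(D-k_j)v_j=v_{j-1}$. Hence $v_n=O_2(\eta^s)$ and $P(D)(u-v_n)=0$. The
last equation has constant coefficients in the variable $\log\eta$, so
$u-v_n$ is a sum of the stated form. The $u_{k,l}$ are smooth because they
are fixed linear combinations of the functions $D^j(u-v_n)|_{\eta=1}$,
$0\le j<n$.
\end{proof}

\begin{theorem}\label{expansion}
Let $0\le w\le1$. Every solution of \eqref{basic} has an expansion
\eqref{series} whose exponents are of the form $2j-2\nu$ or $2j$, with
$j=0,1,2,\dots$. A logarithm can occur only if $\nu$ is an integer and
$k=2j\ge0$. The coefficients satisfy
\begin{align}
k(k+2\nu)\Phi_{k,0}+(2k+2\nu)\Phi_{k,1}&=w\Delta\Phi_{k-2,0},\label{rec0}\\
k(k+2\nu)\Phi_{k,1}&=w\Delta\Phi_{k-2,1},\label{rec1}
\end{align}
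and each of them is a linear combination of $\Phi_{-2\nu,0}$, $\Phi_{0,0}$
and spatial derivatives of these two functions.
\end{theorem}

\begin{proof}
The energy $E=\int_{T^3}\Phi'^2+w|\nabla\Phi|^2$ satisfies
\[
DE=-(4\nu+2)\int_{T^3}\Phi'^2\ge-(4\nu+2)E,
\]
so $E(\eta)\le E(1)\eta^{-4\nu-2}$ for $\eta\le1$. Thus
$\Phi'=O(\eta^{-2\nu-1})$ and $\Phi=O(\eta^{-2\nu})$.

Equation \eqref{basic} says that $L\Phi=w\Delta\Phi$, where
$L=\eta^{-2}D(D+2\nu)$. The operator identity $D\eta^{-2}=\eta^{-2}(D-2)$
gives
\[
L^N=\eta^{-2N}P_N(D),\qquad P_N(z)=\prod_{j=0}^{N-1}(z-2j)(z-2j+2\nu).
\]
Since $L$ commutes with $\Delta$,
\begin{equation}\label{key}
P_N(D)\Phi=\eta^{2N}(w\Delta)^N\Phi=O(\eta^{2N-2\nu}).
\end{equation}
Apply Lemma \ref{euler} with any $s\le 2N-2\nu$ which is not a root of
$P_N$. As $N$ is arbitrary, this proves \eqref{series}. The exponents are
among the roots $2j$ and $2j-2\nu$. These are simple unless the two lists
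overlap, which requires $\nu$ to be an integer and produces double roots
of the form $2j\ge0$. This is the assertion about logarithms.

For $\alpha$ and $\beta$ independent of $\eta$,
\begin{equation}\label{term}
D(D+2\nu)\big[(\alpha+\beta\log\eta)\eta^k\big]
=\big[k(k+2\nu)(\alpha+\beta\log\eta)+(2k+2\nu)\beta\big]\eta^k.
\end{equation}
Inserting \eqref{series} into $D(D+2\nu)\Phi=w\eta^2\Delta\Phi$ therefore
gives \eqref{rec0} and \eqref{rec1}. For $k\ne-2\nu,0$ these express
$\Phi_{k,0}$ and $\Phi_{k,1}$ in terms of coefficients with smaller $k$.
For the two remaining values they read $\Phi_{-2\nu,1}=0$ and
$2\nu\Phi_{0,1}=w\Delta\Phi_{-2,0}$. The last assertion follows by
induction on $k$.
\end{proof}

The induction also shows that the unbounded terms of \eqref{series}, namely
those with $k<0$ and $\Phi_{0,1}\log\eta$, depend on $\Phi_{-2\nu,0}$ alone.

We turn to the problem of prescribing the two free coefficients. Fourier
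coefficients on $T^3$ are denoted by a hat and frequencies by $\xi$.

\begin{lemma}\label{cramer}
Let $X$ be $C^\infty(T^3)$ or its subspace of functions with zero mean.
Suppose that a map $S:X^2\to X^2$ acts on Fourier coefficients by
$2\times2$ matrices $M(\xi)$, and that $\det M(\xi)$ is a non-zero real
constant $d$. Then $S$ is bijective.
\end{lemma}

\begin{proof}
Write $S$ as a matrix of four operators $S_{ij}:X\to X$. Then
\[
\frac1d\begin{pmatrix}S_{22}&-S_{12}\\-S_{21}&S_{11}\end{pmatrix}
\]
also maps $X^2$ to $X^2$. It acts on Fourier coefficients by
$M(\xi)^{-1}$, so it is the inverse of $S$.
\end{proof}

\begin{theorem}\label{data}
Let $0\le w\le1$. For any $\Psi_1,\Psi_2\in C^\infty(T^3)$, exactly one
solution of \eqref{basic} has $\Phi_{-2\nu,0}=\Psi_1$ and
$\Phi_{0,0}=\Psi_2$.
\end{theorem}

\begin{proof}
By Theorem \ref{expansion}, the map
$S:(\Phi(1),\Phi'(1))\mapsto(\Phi_{-2\nu,0},\Phi_{0,0})$ takes
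$C^\infty(T^3)^2$ to itself. We must show that it is bijective. Fix $\xi$,
and let $u_1,u_2$ be the solutions of $Lu=-w|\xi|^2u$ with Cauchy data
$(1,0)$ and $(0,1)$ at $\eta=1$. Theorem \ref{expansion} applies to
$u_je^{i\xi\cdot x}$, so $u_j$ has an expansion. Call its two free
coefficients $\alpha_j$ and $\beta_j$. Since
$\hat\Phi=\hat\Phi(1)u_1+\hat\Phi'(1)u_2$ at the frequency $\xi$, the map
$S$ acts there by
\[
M(\xi)=\begin{pmatrix}\alpha_1&\alpha_2\\ \beta_1&\beta_2\end{pmatrix}.
\]
The unbounded terms of $u_j$ depend only on $\alpha_j$, and do so
linearly. Thus
\[
u_j=\alpha_jh+\beta_j+o(1),\qquad Du_j=\alpha_jDh+o(1),
\]
where $h$ is a finite sum with leading term $\eta^{-2\nu}$, the same for
both values of $j$. For the Wronskian $V=u_1Du_2-u_2Du_1$ this gives
\begin{equation}\label{wronskian}
V=(\alpha_2\beta_1-\alpha_1\beta_2)Dh+o(\eta^{-2\nu})
=\big(2\nu\det M(\xi)+o(1)\big)\eta^{-2\nu}.
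\end{equation}
On the other hand $DV=-2\nu V$ and $V(1)=1$, so $V=\eta^{-2\nu}$. Hence
$\det M(\xi)=1/(2\nu)$ for every $\xi$, and Lemma \ref{cramer} applies.
\end{proof}

The energy inequality used above is that of \cite{ar}, where it is traced
to work on polarized Gowdy spacetimes \cite{im}. Identity \eqref{key}
takes the place of the iteration of an integral equation in \cite{ar} and
of the accompanying case distinctions. The idea behind it is old.
Expanding a function by means of powers of the Bessel operator $L$ goes
back to Delsarte's generalized Taylor formula \cite{delsarte}, and testing
for an expansion with products of operators $D-k$ is a standard device in
Melrose's calculus \cite{melrose}.

There are other routes to results of this kind. Equation \eqref{basic} is
an Euler-Poisson-Darboux equation, for which there are classical solution
formulae with a separate treatment of the logarithmic cases
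\cite{dw,blum}. Beyer and LeFloch \cite{bl} solve singular initial value
problems by taking limits of regular ones. The most direct alternative is
to solve for each Fourier mode in terms of Bessel functions
\cite{mukhanov,wirth}. To sum the modes one then needs the behaviour of
these functions at small and large arguments, for integer and non-integer
order, with bounds which are uniform in $\xi$. Estimates for individual
modes also underlie the much more general results of Ringstr\"om
\cite{ringstrom20} and Franco Grisales \cite{fg}, and the scattering theory
of Li \cite{li} on Kasner backgrounds. Such estimates give precise
information about Sobolev regularity, which is not sought here. Inverting
a fundamental matrix by means of its Wronskian is of course classical, and
is done for the Bessel modes in \cite{wirth}. What Lemma \ref{cramer} adds
is that this step makes estimates for the modes unnecessary. The limit in
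\eqref{wronskian} is taken at fixed $\xi$, and smoothness of the solution
is inherited from Theorem \ref{expansion}.

The rest of this section deals with \eqref{full}, under the assumptions
made in Sect.~3 of \cite{ar}. These are that $f$ is smooth, that
$0<f'\le1$, and that as $\epsilon\to\infty$
\begin{equation}\label{state}
f(\epsilon)\sim w\epsilon+\sum_{j\ge1}f_j\epsilon^{a_j},\qquad
|(\epsilon+f)f''|\le Cf'.
\end{equation}
Here $1>a_1>a_2>\dots\to-\infty$ and the expansion can be differentiated
term by term. The origin of time is at the singularity, where
$\epsilon\to\infty$, and $\nu$ is defined from $w$ as in \eqref{basic}.

Consider the background first. Let ${\cal A}$ be the class of functions of
a small positive variable which have an asymptotic expansion in
non-negative real powers tending to infinity. It is closed under sums and
products and, by Taylor's theorem, under composition with a function which
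is smooth near the limiting value. Below, $g_1,\dots,g_4$ are elements of
${\cal A}$ with positive limits. Put $y=1/\epsilon$ and
$\kappa=\frac12-\frac1{3(1+w)}=\frac1{2\nu+1}$. By \eqref{background},
\[
\frac{d\log a}{d\log y}=\frac1{3(1+f/\epsilon)},\qquad
\frac{d\eta}{d\log y}=\frac{{\cal H}^{-1}}{3(1+f/\epsilon)}.
\]
Integration, together with the first equation of \eqref{background}, gives
in turn
\[
a=y^{1/(3+3w)}g_1(y),\qquad {\cal H}^{-1}=y^\kappa g_2(y),\qquad
\eta=y^\kappa g_3(y),
\]
with $g_2(0)=3\kappa(1+w)g_3(0)$. Now substitute the relation
$y=(\eta/g_3(y))^{1/\kappa}$ into itself repeatedly. Each substitution
improves the error by a fixed power of $\eta$, so
$y=\eta^{1/\kappa}g_4(\eta)$. It follows that $f'$, $f/\epsilon$ and
$\eta{\cal H}$ belong to ${\cal A}$ as functions of $\eta$, with limits
$w$, $w$ and $(2\nu+1)/(3+3w)$. Thus \eqref{full} becomes
\begin{equation}\label{perturbed}
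D(D+2\nu)\Phi=b_0\Phi+b_1D\Phi+b_2\Delta\Phi,
\end{equation}
where the coefficients
\[
b_0=-3(f'-f/\epsilon)(\eta{\cal H})^2,\qquad
b_1=2\nu+1-3(1+f')\eta{\cal H},\qquad b_2=\eta^2f'
\]
lie in ${\cal A}$ and are $O(\eta^\delta)$ for some $\delta>0$. Moreover
$Db_2=2b_2-3\eta^3{\cal H}(\epsilon+f)f''$, so $|Db_2|\le Cb_2$ by
\eqref{state}.

The energy $E=\int_{T^3}(D\Phi)^2+b_2|\nabla\Phi|^2+\Phi^2$ satisfies
\[
DE=\int_{T^3}2(b_1-2\nu)(D\Phi)^2+2(b_0+1)\Phi D\Phi
+(Db_2)|\nabla\Phi|^2\ge-CE
\]
for $\eta\le1$. Together with \eqref{perturbed} this gives
$\Phi=O_2(\eta^{s_0})$ for some real $s_0$. By lowering $s_0$ we may assume
that $s_0+n\delta$ differs from $0$ and $-2\nu$ for every integer $n$.

Identity \eqref{key} is no longer available, so we iterate as in
\cite{ar}. Call a finite sum of terms as in \eqref{series} admissible if
all its exponents satisfy $k\ge-2\nu$ and it has logarithms only for
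$k\ge0$. Suppose that $\Phi$ is an admissible sum plus $O_2(\eta^s)$, with
$s=s_0+n\delta$. This holds for $n=0$. The right hand side of
\eqref{perturbed} is then $F+O(\eta^{s+\delta})$, where $F$ is a finite sum
with $k>-2\nu$ and logarithms only for $k>0$. By \eqref{term},
$F=D(D+2\nu)\tilde F$ for an admissible $\tilde F$. (A term of $F$ with
$k=0$ is matched by a multiple of $\log\eta$.) Lemma \ref{euler}, applied
to $\Phi-\tilde F$ with $P(z)=z(z+2\nu)$, shows that $\Phi$ is an
admissible sum plus $O_2(\eta^{s+\delta})$. By induction, $\Phi$ has an
expansion \eqref{series}.

Inserting it into \eqref{perturbed} gives \eqref{rec0} and \eqref{rec1}
with new right hand sides, which are still linear combinations of
coefficients with smaller $k$ and their Laplacians. So, as before,
$\Phi_{-2\nu,0}$ determines the unbounded terms, and together with
$\Phi_{0,0}$ it determines all terms. The proof of Theorem \ref{data} now
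applies to the modes of \eqref{perturbed}. The only change is that
$DV=(b_1-2\nu)V$, so that
\[
2\nu\det M(\xi)=\exp\Big(-\int_0^1b_1(\zeta)\,\frac{d\zeta}{\zeta}\Big).
\]
This is again non-zero and independent of $\xi$. We have proved the
following theorem, whose last sentence goes beyond the statement in
\cite{ar}.

\begin{theorem}\label{general}
Assume $0<f'\le1$ and \eqref{state}. Every solution of \eqref{full} has an
expansion \eqref{series} with exponents $k\ge-2\nu$, and $\Phi_{-2\nu,0}$
and $\Phi_{0,0}$ determine all its coefficients. Each pair of smooth
functions on $T^3$ occurs as $(\Phi_{-2\nu,0},\Phi_{0,0})$ for exactly one
solution.
\end{theorem}

\section{Asymptotics at late times}\label{late}

We return to \eqref{basic}, now with $w>0$, and let $\eta\to\infty$. The
spatial mean of a solution is annihilated by $L$, so it equals
$A+B\eta^{-2\nu}$ for constants $A$ and $B$. Every such function is itself
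a solution. It is therefore enough to consider solutions with zero mean.
For these, put $\psi=\eta^{\nu+1/2}\Phi$ as in \cite{ar}, and let
$\omega=\sqrt{-w\Delta}$ be the Fourier multiplier $\sqrt w\,|\xi|$. Then
\begin{equation}\label{psi}
\psi''+\omega^2\psi=(\nu^2-\tfrac14)\eta^{-2}\psi.
\end{equation}
On functions with zero mean, $\omega^{-1}$ is bounded and $e^{i\eta\omega}$
is an isometry in each Sobolev norm $\|\cdot\|_{H^m}$. Following the method
of variation of constants, define
\[
Z=e^{-i\eta\omega}(\psi-i\omega^{-1}\psi').
\]
Then $\psi={\rm Re}(e^{i\eta\omega}Z)$ and
$\psi'={\rm Re}(i\omega e^{i\eta\omega}Z)$, while \eqref{psi} gives
\[
Z'=-i(\nu^2-\tfrac14)\eta^{-2}e^{-i\eta\omega}\omega^{-1}\psi,\qquad
\|Z'\|_{H^m}\le C\eta^{-2}\|Z\|_{H^m}.
\]
By Gronwall's inequality $Z$ is bounded in each $H^m$ for $\eta\ge1$. Hence
$Z'=O(\eta^{-2})$, and $Z=Z_\infty+O(\eta^{-1})$ with $Z_\infty$ smooth. The
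function $W={\rm Re}(e^{i\eta\omega}Z_\infty)$ has zero mean, solves
$W''=w\Delta W$, and satisfies
\begin{equation}\label{limit}
\psi=W+O(\eta^{-1}),\qquad \psi'=W'+O(\eta^{-1}).
\end{equation}
The first of these relations determines $W$ among free waves with zero
mean, since their Fourier coefficients are periodic in $\eta$.

To see that $W$ can be prescribed, consider the map
$S:(\psi(1),\psi'(1))\mapsto(W(1),W'(1))$ on pairs of smooth functions with
zero mean. Fix $\xi\ne0$, and let $u_je^{i\xi\cdot x}$, $j=1,2$, be the
solutions of \eqref{psi} for which $u_j$ has Cauchy data $(1,0)$ and
$(0,1)$ respectively. The corresponding free waves have the form
$U_je^{i\xi\cdot x}$, and $S$ acts at the frequency $\xi$ by the matrix
with columns $(U_j(1),U_j'(1))$. Its determinant is the constant Wronskian
$U_1U_2'-U_2U_1'$. Since $U_j$ and $U_j'$ are bounded, \eqref{limit} shows
that this is the limit of $u_1u_2'-u_2u_1'$, which is identically $1$. By
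Lemma \ref{cramer}, $S$ is bijective. Restoring the mean gives the
following result.

\begin{theorem}\label{future}
Let $0<w\le1$, and let $\Phi$ be a solution of \eqref{basic}. Its spatial
mean has the form $A+B\eta^{-2\nu}$, and there is a unique smooth solution
$W$ of $W''=w\Delta W$ with zero mean such that, as $\eta\to\infty$,
\[
\Phi=A+B\eta^{-2\nu}+\eta^{-\nu-1/2}W+O(\eta^{-\nu-3/2}).
\]
The bound on the remainder holds for all spatial derivatives. Every triple
$(A,B,W)$ arises in this way from exactly one solution.
\end{theorem}

The condition $w>0$, which \cite{ar} imposes in the course of the argument,
cannot be dropped. For dust the general solution is
$\Psi_2(x)+\Psi_1(x)\eta^{-5}$, and its limit need not be constant in space.

In \cite{ar} the wave $W$ is found by compactness and a phase-plane
analysis of the modes. The error bound and the freedom to prescribe $W$
then come from a corrected energy, modelled on Ringstr\"om's treatment
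\cite{ringstrom05} of the polarized Gowdy equation, whose late-time
expansion is due to Jurke \cite{jurke}. Here the inequality for $Z$ gives
both $W$ and the error bound, and the converse is once more Cramer's rule.

\begin{thebibliography}{99}

\bibitem{ar} P. T. Allen and A. D. Rendall, Asymptotics of linearized
cosmological perturbations. J. Hyperbolic Differ. Equ. 7 (2010), 255--277.
arXiv:0906.2517.

\bibitem{bl} F. Beyer and P. G. LeFloch, Second-order hyperbolic Fuchsian
systems and applications. Class. Quantum Grav. 27 (2010), 245012.
arXiv:1011.0270.

\bibitem{blum} E. K. Blum, The Euler-Poisson-Darboux equation in the
exceptional cases. Proc. Amer. Math. Soc. 5 (1954), 511--520.

\bibitem{delsarte} J. Delsarte, Sur une extension de la formule de Taylor.
J. Math. Pures Appl. (9) 17 (1938), 213--231.

\bibitem{dw} J. B. Diaz and H. F. Weinberger, A solution of the singular
initial value problem for the Euler-Poisson-Darboux equation. Proc. Amer.
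Math. Soc. 4 (1953), 703--715.

\bibitem{fg} A. Franco Grisales, Asymptotics of solutions to silent wave
equations. arXiv:2310.03582.

\bibitem{im} J. Isenberg and V. Moncrief, Asymptotic behavior of the
gravitational field and the nature of singularities in Gowdy spacetimes.
Ann. Phys. 199 (1990), 84--122.

\bibitem{jurke} T. Jurke, On future asymptotics of polarized Gowdy
$T^3$-models. Class. Quantum Grav. 20 (2003), 173--191.

\bibitem{kr} S. Kichenassamy and A. D. Rendall, Analytic description of
singularities in Gowdy spacetimes. Class. Quantum Grav. 15 (1998),
1339--1355.

\bibitem{li} W. Li, Scattering towards the singularity for the wave
equation and the linearized Einstein--scalar field system in Kasner
spacetimes. arXiv:2401.08437.

\bibitem{melrose} R. B. Melrose, The Atiyah-Patodi-Singer Index Theorem.
A K Peters, Wellesley, 1993.

\bibitem{mukhanov} V. Mukhanov, Physical Foundations of Cosmology.
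Cambridge University Press, Cambridge, 2005.

\bibitem{rendall00} A. D. Rendall, Fuchsian analysis of singularities in
Gowdy spacetimes beyond analyticity. Class. Quantum Grav. 17 (2000),
3305--3316.

\bibitem{ringstrom05} H. Ringstr\"om, Data at the moment of infinite
expansion for polarized Gowdy. Class. Quantum Grav. 22 (2005), 1647--1653.

\bibitem{ringstrom20} H. Ringstr\"om, Linear systems of wave equations on
cosmological backgrounds with convergent asymptotics. Ast\'erisque 420
(2020). arXiv:1707.02803.

\bibitem{wirth} J. Wirth, Solution representations for a wave equation with
weak dissipation. Math. Methods Appl. Sci. 27 (2004), 101--124.
arXiv:math/0210030.

\end{thebibliography}

\end{document}
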